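\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\T{{\mathbb T}}
\def\Z{{\mathbb Z}}
\def\PP{{\mathbb P}}
\def\cR{{\mathcal R}}
\def\Sh{\Sigma_{\rm h}}
\def\Sv{\Sigma_{\rm v}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Navier-Stokes flows with a vanishing component]
{On the rigidity of Navier-Stokes flows with a vanishing component}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all periodic solutions of the 3D Navier-Stokes equations with one vanishing velocity component. On any flat torus and for any direction, such a solution is either two-dimensional or a 2.75D shear flow of the kind studied by Barker, Prange and Tan. Every other initial datum, whatever its size, breaks the symmetry instantly. The breaking can be invisible to all orders at the initial time. We therefore argue at $t=\infty$, by moving an empty sphere through the frequencies of the Foias-Saut expansion. We also show that, for an explicit open and dense set of global solutions, the third component on an arbitrarily small space-time set determines the whole velocity field.
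\end{abstract}

\maketitle

\section{Introduction}
We consider the Navier-Stokes equations
\begin{equation}\label{NS}
\partial_tu+u\cdot\nabla u+\nabla P=\Delta u,\qquad \dive u=0,
\end{equation}
on a flat torus $\T=\R^3/L$, where $L$ is any lattice. The pressure is periodic. A solution with no component along a fixed unit vector $e$ cannot blow up. This follows from the work of Neustupa and Penel \cite{NP99}, which opened the one-component regularity theory; see \cite{CZ16,CZZ,CW21,WWZ} for scale-invariant and almost scale-invariant criteria. However, the condition $u\cdot e=0$ is not propagated in general, because the pressure couples the components.

Chemin, Zhang and Zhang \cite{CZZ} asked whether smallness of $u_{\rm in}\cdot e$ in $H^{\frac12}$ prevents blow-up. Motivated by this question, Barker, Prange and Tan \cite{BPT} studied data with $u_{\rm in}\cdot e_3=0$. They found data for which the third component inflates. They also found data for which it becomes non-zero although the initial pressure is independent of $x_3$. In the other direction they described a family of shear flows, called 2.75D, along which it stays zero. These examples leave open the underlying question:
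\begin{quote}
\textbf{(S)} For which initial data is the symmetry $u\cdot e=0$ preserved?
\end{quote}
With this constraint \eqref{NS} is overdetermined. Its solutions are classically known as pseudo-plane flows of the first kind \cite{Be63}. The purpose of this paper is to answer \textbf{(S)} completely.

\subsection{Main results of the paper}
Let $v$ be a divergence-free field on $\T$ with $v\cdot e=0$. We say that $v$ is
\begin{itemize}
\item \emph{two-dimensional} if $e\cdot\nabla v=0$;
\item a \emph{2.75D shear flow} if $b\cdot\nabla v=0$ for some unit vector $b\perp e$.
\end{itemize}
Both classes are preserved by \eqref{NS}. In the second case, take coordinates with $e=e_3$ and $b=e_2$. Then the solution is $u=(g(t,x_3),f(t,x_1,x_3),0)$, where
\[
\partial_tg=\partial_3^2g,\qquad \partial_tf+g\,\partial_1f=\Delta f.
\]
These are rotations of the plane parallel flows of Wang \cite{Wa01}. On $\T^3=(\R/2\pi\Z)^3$ with $e=e_3$ they are the 2.75D flows of \cite{BPT}, once the integer slope $\lambda$ there is allowed to be rational or infinite. Our first result says that there is nothing else.

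\begin{theorema}[rigidity of the symmetry]\label{Th-A}
Let $u$ be a smooth solution of \eqref{NS} on $I\times\T$, where $I$ is an open interval, and let $e$ be a unit vector. Assume one of the following:
\begin{enumerate}
\item[(a)] $u\cdot e=0$ on a subset of $I\times\T$ of positive measure;
\item[(b)] $u(t,\cdot)\cdot e\equiv0$ for a set of times with an accumulation point in $I$;
\item[(c)] $\sup I=\infty$ and $\liminf_{t\to\infty}e^{Rt}\|u(t,\cdot)\cdot e\|_{L^2}=0$ for every $R>0$.
\end{enumerate}
Then $u\cdot e\equiv0$, the solution is global, and it is either two-dimensional or a 2.75D shear flow.
\end{theorema}

There is no restriction on the size or on the Fourier support of $u$. For every datum outside the two classes, $u\cdot e$ can vanish identically only at isolated positive times. If the solution is global, $u\cdot e$ is moreover bounded below in $L^2$ by an exponential for large times.

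In particular the symmetry breaks for the data
\begin{equation}\label{BPTdata}
\Big(\frac{N}{N+\sin x_3}\cos x_2,\ \frac{N+\sin x_3}{N}\cos x_1,\ 0\Big)
\end{equation}
for every $N>1$. In \cite{BPT} this was proved, with a rate, for $N$ large, and it was expected for all $N>1$. There the breaking is detected at order $t^2$. Our second result shows that no Taylor expansion at the initial time can detect it in general.

\begin{theorema}[symmetry breaking beyond all orders]\label{Th-B}
Let $\chi_1,\chi_2\in C^\infty(\R/2\pi\Z)$ be non-zero with disjoint supports, and let $u$ be the solution on $\T^3$ with initial datum
\[
u_{\rm in}=\big(\chi_1(x_3)\sin x_2,\ \chi_2(x_3)\sin x_1,\ 0\big).
\]
Then $\partial_t^ju_3(0,\cdot)=0$ and $\partial_t^j\nabla P(0,\cdot)=0$ for all $j\ge0$. Nevertheless $u_3$ does not vanish identically on any time interval.
\end{theorema}

Theorem \ref{Th-A} describes the solutions that have the same third component as the zero solution. We next replace zero by a general solution. Let $\cR$ be the set of mean-free divergence-free data in $H^1(\T^3)$ whose strong solution is global. This set is open. For $u_{\rm in}\in\cR$ the limits
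\begin{equation}\label{limits}
\lim_{t\to\infty}e^t\,\hat u(t,e_1)=(0,\alpha,A),\qquad
\lim_{t\to\infty}e^t\,\hat u(t,e_2)=(\beta,0,B)
\end{equation}
exist in $\C^3$, see Lemma \ref{Le-exp}. We call $u_{\rm in}$ \emph{non-degenerate} if $AB\ne0$ and if $p=\alpha/A$ and $q=\beta/B$ satisfy
\begin{gather}
p\notin\R,\qquad q\notin\R,\qquad p\bar q\notin\R,\label{N1}\\
(1-\lambda_n^2|p|^2)\im q\neq(1-\lambda_n^2|q|^2)\im p,\qquad \lambda_n:=\frac{2n}{2-n^2},\quad n=0,1,2,\dots\label{N2}
\end{gather}

\begin{theorema}[one component determines the flow]\label{Th-C}
The non-degenerate data form an open and dense subset of $\cR$. Let $u$ be the solution with such a datum. Let $\tilde u$ be any smooth solution of \eqref{NS} on $I\times\T^3$, where $I\subset(0,\infty)$ is an open interval. If $\tilde u_3=u_3$ on a set of positive measure, then $\tilde u=u$ on $I\times\T^3$.
\end{theorema}

The solution $\tilde u$ is not assumed to be global or close to $u$. For the Stokes equations the statement is false, since any horizontal solution can be added to $u$. So it is the nonlinearity that makes the other two components visible in $u_3$.

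\begin{remark}[on the assumptions]
Theorem \ref{Th-A} fails without viscosity: \eqref{BPTdata} is a steady Euler flow with pressure $\sin x_1\sin x_2$. It is also not a local statement. For $\kappa\neq0$,
\[
u=e^{(\kappa^2-1)t}\big(e^{\kappa x_3}\cos x_2,\ e^{-\kappa x_3}\cos x_1,\ 0\big)
\]
solves \eqref{NS} in $\R^3$ and belongs to neither class. In Theorem \ref{Th-C} some non-degeneracy is necessary. Indeed, with $w=(0,0,\cos x_1+\cos x_2)$, the two Beltrami flows $e^{-t}(w\pm\curl w)$ have the same third component.
\end{remark}

\begin{remark}[comparison to earlier rigidity results]
The literature on pseudo-plane flows that we know of treats special forms of the solution \cite{Be63} or constant pressure \cite{ZP19}. The closest results in spirit are those of Elgindi, Hu and \v{S}ver\'ak \cite{EHS} and of Kishimoto and Yoneda \cite{KY}, who classify flows with finitely many Fourier modes. We borrow their idea of looking at the edges of the convex hull of a set of frequencies. In our problem the Fourier support is infinite, and suitable finite sets have to be produced first. This is done with the expansion of Foias and Saut \cite{FS87} and Delaunay's empty spheres \cite{De34}. Concerning Theorem \ref{Th-C}, the recovery of a two-dimensional flow from one component is studied in \cite{FLT}. In that setting the divergence-free condition already does much of the work.
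\end{remark}

\begin{remark}[what is not proved]
We do not settle the question of Chemin, Zhang and Zhang. Nor do we prove the scale-invariant one-component Serrin criterion recalled as open in \cite{BPT}. Theorem \ref{Th-A} shows that the exact symmetry behind these problems carries only two-dimensional and linear dynamics.
\end{remark}

\subsection*{Further results}
In Section \ref{S4} we extend the classification to Leray-Hopf solutions with $L^2$ data and show that it is stable. We also treat decaying solutions in $\R^3$, where the answer to \textbf{(S)} is elementary.

\subsection{Heuristics for the rigidity}
Let $u=(\nabla_{\rm h}^\perp\psi,0)$. The third equation in \eqref{NS} gives $\partial_3P=0$, that is
\begin{equation}\label{MA}
\partial_3\det\nabla_{\rm h}^2\psi=0 .
\end{equation}
Write frequencies as $\xi=(k,n)\in\R^2\times\R$. Two modes $(k,n)$ and $(\tilde k,\tilde n)$ contribute to \eqref{MA} unless $k$ and $\tilde k$ are parallel or $n+\tilde n=0$. At a fixed time many such contributions can cancel each other, as they do for \eqref{BPTdata}.

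As $t\to\infty$ the modes separate, because they decay like $e^{-|\xi|^2t}$. The leading term only sees the smallest frequencies. To see the others, we formally replace $x$ by $x-2iat$ with $a\in\R^3$. The decay rate becomes $|\xi-a|^2-|a|^2$, so the dominant frequencies are now those closest to $a$. They lie on a sphere, and the interaction along an edge of their convex hull cannot be cancelled by any other pair. Nonlinear corrections remain negligible as long as all the shifted rates are positive. We move $a$ first horizontally and then vertically, and find that the frequencies lie in a horizontal or in a vertical plane. The only obstacle to this motion is a mean shear $U(t,x_3)$, which we exclude through the resonant terms that it creates. The complex shift serves only to order the terms; no convergence of the expansion is needed.

\subsection{Outline of the paper}
Section \ref{S2} contains the proofs of Theorems \ref{Th-A} and \ref{Th-B}, and Section \ref{S3} the proof of Theorem \ref{Th-C}. The further results are in Section \ref{S4}.

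\subsection{Notations and preliminary results}
We rotate coordinates so that $e=e_3$. This is harmless since $L$ is arbitrary. A vector is \emph{horizontal} if its third component vanishes, and $\nabla_{\rm h}=(\partial_1,\partial_2)$. The lattice of frequencies of $\T$ is $\Gamma$. We write its elements as $\xi=(k,n)$, and set $k^\perp=(-k_2,k_1,0)$ and $k\wedge\tilde k=k_1\tilde k_2-k_2\tilde k_1$. The dot product on $\C^3$ is bilinear. The Leray projector onto mean-free divergence-free fields is $\PP$, with symbol $\PP_\xi z=z-|\xi|^{-2}(\xi\cdot z)\xi$. The coefficient of $t$ in a polynomial $f(t)$ is denoted by $[f]$.

We use the standard theory of strong solutions. We also use that smooth solutions are real-analytic in $(t,x)$ on open time intervals \cite{FT89}; the proof there is the same for every lattice. The three lemmas below are known, and we include their short proofs. The first is a weak form of the one-component criteria quoted above.

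\begin{lemma}\label{Le-cont}
Let $u$ be a smooth solution on $[t_0,T)\times\T$, with $T<\infty$ and $\nabla u_3$ bounded. Then $u$ extends smoothly beyond $T$.
\end{lemma}

\begin{proof}
The vorticity satisfies $(\partial_t+u\cdot\nabla-\Delta)\omega_3=\omega\cdot\nabla u_3$, and $\omega\in L^2_tL^2_x$ by the energy equality. Hence $\omega_3$ is bounded in $L^2$. Since $\|\nabla_{\rm h}(u_1,u_2)\|_{L^2}^2=\|\omega_3\|_{L^2}^2+\|\partial_3u_3\|_{L^2}^2$, so is $\nabla_{\rm h}u$. In the identity
\[
\frac12\frac{d}{dt}\|\nabla u\|_{L^2}^2+\|\Delta u\|_{L^2}^2=-\sum_{i,j,l}\int\partial_lu_j\,\partial_ju_i\,\partial_lu_i\,dx
\]
every term contains a factor from $\nabla_{\rm h}u$ or from $\nabla u_3$. The right-hand side is thus at most $C\|\nabla u\|_{L^4}^2\le C\|\nabla u\|_{L^2}^{1/2}\|\Delta u\|_{L^2}^{3/2}$. By Gronwall's lemma $u$ stays bounded in $H^1$.
\end{proof}

The second lemma is the Foias-Saut expansion \cite{FS87}, see also \cite{FHS,HM}. We index it by \emph{modes} $\sigma=(\xi,\mu)\in(\Gamma\setminus\{0\})\times(0,\infty)$, and call $\mu$ the \emph{rate} of $\sigma$. We write $\sigma'=(\xi',\mu')$, $\xi'=(k',n')$, and so on. The symbol $O(\cdot)$ refers to $t\to\infty$ and holds in every $H^s(\T)$.

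\begin{lemma}\label{Le-exp}
Let $u$ be a global, smooth, mean-free solution. There is a unique family of $\C^3$-valued polynomials $c_\sigma(t)$ such that, for every $R$, only finitely many $c_\sigma$ with $\mu\le R$ are non-zero and
\[
u=\sum_{\mu\le R}c_\sigma(t)\,e^{i\xi\cdot x-\mu t}+O(e^{-Rt}).
\]
Moreover $\xi\cdot c_\sigma=0$, $c_{(-\xi,\mu)}=\overline{c_{(\xi,\mu)}}$, and for every $\sigma$
\begin{equation}\label{rec}
\dot c_\sigma+(|\xi|^2-\mu)c_\sigma=-i\,\PP_\xi\sum_{\sigma'+\sigma''=\sigma}(c_{\sigma'}\cdot\xi'')\,c_{\sigma''}.
\end{equation}
\end{lemma}

\begin{proof}
The energy decays exponentially. So $u$ is eventually small in $H^1$, and then bounded in every $H^s$. By interpolation $u=O(e^{-\gamma t})$ for some $\gamma>0$.

Call \emph{exponential sum} a finite sum of terms $c(t)e^{i\xi\cdot x-\mu t}$ as above. An exponential sum which is $O(e^{-Rt})$ has no term with $\mu<R$. This gives the uniqueness, and with it the first two identities.

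Suppose that $u=E+O(e^{-Rt})$ with $E$ an exponential sum and $R\ge\gamma$. This holds for $R=\gamma$ and $E=0$. With $R'=R+\gamma$ we get $u\cdot\nabla u=E\cdot\nabla E+O(e^{-R't})$. Choose an exponential sum $E'$ with $(\partial_t-\Delta)E'=-\PP(E\cdot\nabla E)$. Then $z=u-E'$ solves $(\partial_t-\Delta)z=f$ with $f=O(e^{-R't})$. For the finitely many $\xi$ with $|\xi|^2<R'$ we have
\[
\hat z(t,\xi)=z_\xi e^{-|\xi|^2t}-\int_t^\infty e^{-|\xi|^2(t-s)}\hat f(s,\xi)\,ds,
\]
where $z_\xi$ is constant and the integral is $O(e^{-R't})$. By Duhamel's formula the remaining frequencies contribute $O(te^{-R't})$. Hence $u=E''+O(e^{-(R+\gamma/2)t})$, where $E''$ is an exponential sum solving the same equation as $E'$. This equation is \eqref{rec} for $\mu<R$. We conclude by induction.
\end{proof}

Let $\Sigma=\{\sigma:c_\sigma\ne0\}$. We call $\sigma\in\Sigma$ \emph{primitive} if it is not the sum of two elements of $\Sigma$. In that case the right-hand side of \eqref{rec} vanishes. As $c_\sigma$ is a non-zero polynomial, we find:
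\begin{equation}\label{prim}
\text{if $\sigma$ is primitive, then $\mu=|\xi|^2$ and $c_\sigma$ is constant.}
\end{equation}
By induction on $\mu$, every element of $\Sigma$ is a sum of primitive elements.

The third lemma is the Dirichlet quotient argument of \cite{BT73,FS84}.

\begin{lemma}\label{Le-uniq}
Two global, smooth, mean-free solutions with the same expansion coincide.
\end{lemma}

\begin{proof}
Suppose that their difference $\delta$ is non-zero at some time $t_0$. For $t\ge t_0$ it solves $\partial_t\delta-\Delta\delta=f$ with $\|f\|_{L^2}\le g\|\nabla\delta\|_{L^2}$, where $g(t)=Ce^{-\gamma t}$. While $\delta\ne0$, the quotient $Q=\|\nabla\delta\|_{L^2}^2/\|\delta\|_{L^2}^2$ satisfies
\[
\tfrac12\dot Q\,\|\delta\|_{L^2}^2=-\|\Delta\delta+Q\delta\|_{L^2}^2-\langle f,\Delta\delta+Q\delta\rangle\le\tfrac14g^2Q\,\|\delta\|_{L^2}^2 .
\]
So $Q$ is bounded, and $\frac{d}{dt}\log\|\delta\|_{L^2}\ge-Q-g\sqrt Q\ge-C$. Thus $\|\delta\|_{L^2}\ge ce^{-Ct}$ for all $t\ge t_0$, and the two expansions differ.
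\end{proof}

\section{Rigidity of the symmetry}\label{S2}

\subsection{Proof of Theorem \ref{Th-A}}
We proceed in six steps.

\subsection*{Step 1: reduction to the expansion}
Assume (a) or (b), and extend $u$ forward to its maximal interval of smoothness. By analyticity $u_3\equiv0$ there. By Lemma \ref{Le-cont} the solution is global, so (c) holds.

Assume (c) from now on. The mean $V$ of $u$ is constant and horizontal. Replacing $u$ by $u(t,x+Vt)-V$, we may assume that $u$ is mean-free. If some $c_\sigma$ were not horizontal, the least corresponding rate $\mu$ would give $\|u_3(t,\cdot)\|_{L^2}=(C+o(1))t^je^{-\mu t}$ with $C>0$ and $j\geq0$, contrary to (c). So all the $c_\sigma$ are horizontal. In Steps 2--5 we prove that
\begin{equation}\label{goal}
\text{either $n=0$ on $\Sigma$, or all the $k$ occurring in $\Sigma$ lie on one line through $0$.}
\end{equation}

\subsection*{Step 2: the constraint}
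Split $\Sigma$ into $\Sh=\Sigma\cap\{k\ne0\}$ and $\Sv=\Sigma\cap\{k=0\}$. For $k\ne0$ we can write $c_\sigma=\psi_\sigma k^\perp$, with $\psi_\sigma$ a scalar polynomial. The sum in \eqref{rec} is horizontal. Hence the third component of \eqref{rec} reads
\[
n\sum_{\sigma'+\sigma''=\sigma}(c_{\sigma'}\cdot\xi'')(c_{\sigma''}\cdot\xi')=0 .
\]
Terms with $k'=0$ or $k''=0$ vanish. Therefore
\begin{equation}\label{con}
\sum_{\substack{\sigma'+\sigma''=\sigma\\ \sigma',\sigma''\in\Sh}}(k'\wedge k'')^2\,\psi_{\sigma'}\psi_{\sigma''}=0\qquad\text{whenever }n\neq0 .
\end{equation}
If $k=0$, then $c_{\sigma'}\cdot\xi''=-c_{\sigma'}\cdot\xi'=0$ in \eqref{rec}. So every element of $\Sv$ has the form $(ne_3,n^2)$ and a constant coefficient. Set
\[
h=\min\{|n|:(ne_3,n^2)\in\Sv\}\in(0,\infty],
\]
with $h=\infty$ if $\Sv$ is empty.

Let $S$ be the set of frequencies of the primitive elements of $\Sh$. By \eqref{prim} we may identify $\xi\in S$ with the mode $(\xi,|\xi|^2)$. Since $u$ is real, $S=-S$. If all the $k$ occurring in $S$ are parallel, or if $S$ is empty, then the second alternative in \eqref{goal} holds. We assume from now on that this is not the case. We fix $\xi^0=(k^0,n^0)\in S$ of minimal length and set $\Lambda=|\xi^0|^2$.

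\subsection*{Step 3: empty spheres}
For $a\in\R^3$ consider the additive function
\[
\ell_a(\sigma)=\mu-2a\cdot\xi .
\]
On $S$ it equals $|\xi-a|^2-|a|^2$. We call $a$ \emph{admissible} if $\ell_a\ge\Lambda$ on $S$, and then we set
\[
F(a)=\{\xi\in S:\ell_a(\xi)=\Lambda\}.
\]
This is a finite subset of a sphere centered at $a$. In particular each of its points is a vertex of the polytope $\conv F(a)$.

\begin{lemma}\label{Le-edge}
Let $a$ be admissible with $|a_3|<h/2$. If $\xi=(k,n)$ and $\tilde\xi=(\tilde k,\tilde n)$ are the endpoints of an edge of $\conv F(a)$, then $k\wedge\tilde k=0$ or $n+\tilde n=0$.
\end{lemma}

\begin{proof}
On $\Sv$ we have $\ell_a\ge|n|(|n|-2|a_3|)>0$. An element of $\Sh$ is a sum of primitive elements, at least one of which is in $S$. Hence $\ell_a\ge\Lambda$ on $\Sh$, with equality exactly on $F(a)$.

Suppose that $n+\tilde n\ne0$, and apply \eqref{con} to the sum of the modes $\xi$ and $\tilde\xi$. Any pair $\sigma',\sigma''$ that occurs has $\ell_a(\sigma')+\ell_a(\sigma'')=2\Lambda$, so both belong to $F(a)$. Their midpoint is the midpoint of the edge. Since an edge is a face, both lie on it, and so they are its two endpoints. Thus $2(k\wedge\tilde k)^2\psi_\xi\psi_{\tilde\xi}=0$.
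\end{proof}

\begin{lemma}\label{Le-flat}
Let $a$ be admissible with $|a_3|<h/2$. Assume that $F(a)$ contains $\xi^0$, $-\xi^0$ and a point $\xi^1=(k^1,n^1)$ with $k^0\wedge k^1\ne0$. Then $n=0$ on $F(a)$.
\end{lemma}

\begin{proof}
Suppose not. There is a sign $\epsilon=\pm1$ such that $\epsilon n^1\ge0$ and $\epsilon n>0$ at some point of $F(a)$. Let $G$ be the face of $\conv F(a)$ on which $\epsilon n$ is maximal. The edges of $G$ have $n+\tilde n\ne0$, and they connect all the vertices of $G$. By Lemma \ref{Le-edge} the $k$ of these vertices are all parallel.

A vertex outside $G$ has a neighbor at which $\epsilon n$ is strictly larger. If the vertex has $\epsilon n\ge0$, then $n+\tilde n\ne0$ along this edge, so $k$ and $\tilde k$ are parallel. Repeating this we reach $G$. As $k\neq0$ on $S$, all the vertices with $\epsilon n\ge0$ therefore have parallel $k$. Among them are $\xi^1$ and one of $\pm\xi^0$, which is a contradiction.
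\end{proof}

\subsection*{Step 4: moving the sphere}
We first move horizontally, in the direction $b=(k^0)^\perp$. Some $\xi\in S$ has $b\cdot\xi>0$, so we can define
\[
s_0=\min\Big\{\frac{|\xi|^2-\Lambda}{2b\cdot\xi}:\xi\in S,\ b\cdot\xi>0\Big\}\ge0,\qquad a^*=s_0b .
\]
The minimum is attained at some $\xi^1$, because the quotient tends to infinity with $|\xi|$. The point $a^*$ is admissible and $a^*_3=0$. The set $F^*=F(a^*)$ contains $\pm\xi^0$ and $\xi^1$, and $k^0\wedge k^1=b\cdot\xi^1\ne0$. By Lemma \ref{Le-flat}, $n=0$ on $F^*$.

Next we move vertically. Set
\[
s_1=\min\Big\{\frac{\ell_{a^*}(\xi)-\Lambda}{2n}:\xi\in S,\ n>0\Big\},
\]
with $s_1=\infty$ if $n=0$ on $S$. For finite $s\in[0,s_1]$ the point $a^*+se_3$ is admissible, and $F(a^*+se_3)\supset F^*$. If $s_1<h/2$, then $F(a^*+s_1e_3)$ also contains a point with $n>0$, which contradicts Lemma \ref{Le-flat}. Hence $s_1\ge h/2$.

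If $h=\infty$, it follows that $n=0$ on $S$ and that $\Sv$ is empty. This is the first alternative in \eqref{goal}. It remains to rule out $h<\infty$.

\subsection*{Step 5: exclusion of a mean shear}
Assume that $h<\infty$, and take the admissible point $a=a^*+\frac h2e_3$. The mode $\tau=(he_3,h^2)$ belongs to $\Sv$. Its coefficient $U$ is a non-zero, constant, horizontal vector. On $\Sv$ we have $\ell_a=n(n-h)$, which vanishes at $\tau$ and is positive elsewhere. Consequently $\ell_a\ge\Lambda$ on $\Sh$. Let
\[
\Pi=\{\sigma:k\ne0,\ \ell_a(\sigma)=\Lambda\}.
\]

Splitting into primitive elements, we can write any $\sigma\in\Pi\cap\Sigma$ as $\sigma=\xi^*+j\tau$, with $\xi^*=(k,n^*)\in F(a)$ and $j\ge0$. We have $\Lambda\le\ell_{a^*}(\xi^*)=\Lambda+hn^*$. So $n^*\ge0$, with equality only if $\xi^*\in F^*$. Furthermore
\begin{equation}\label{res}
|\xi|^2-\mu=jh\big(2n^*+(j-1)h\big).
\end{equation}

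Now consider \eqref{rec} for $\sigma\in\Pi$. The modes $\sigma',\sigma''$ cannot both be in $\Sh$, since $2\Lambda>\Lambda$. So one of them is $\tau$, and we obtain
\begin{equation}\label{ladder}
\dot\psi_\sigma+(|\xi|^2-\mu)\psi_\sigma=-i\,(U\cdot k)\,\psi_{\sigma-\tau}.
\end{equation}
Here $U\cdot k$ stands for $U\cdot(k,0)$. If the right-hand side is zero, then $\psi_\sigma$ is constant. We draw three conclusions for $\sigma\in\Pi$.
\begin{enumerate}
\item[(i)] $\psi_\sigma=0$ if $n<0$, and $\psi_\sigma$ is constant if $0\le n<h$. The elements of $\Pi\cap\Sigma$ with $n=0$ are those of $F^*$.
\item[(ii)] If $n=h$, then $\deg\psi_\sigma\le1$ and $[\psi_\sigma]=-i(U\cdot k)\psi_{\sigma-\tau}$. Indeed, if $\psi_{\sigma-\tau}\ne0$, then $\sigma-\tau\in F^*$, and so $|\xi|^2=\mu$.
\item[(iii)] If $h<n\le2h$, then $\deg\psi_\sigma\le1$. Indeed, if $\psi_{\sigma-\tau}\ne0$, then $\sigma=\xi^*+j\tau$ with $j\ge1$ and $(n^*,j)\ne(0,1)$. By \eqref{res} we have $|\xi|^2\ne\mu$, so $\deg\psi_\sigma\le\deg\psi_{\sigma-\tau}\le1$.
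\end{enumerate}

The polygon $\conv F^*$ has the non-parallel vertices $\xi^0$ and $\xi^1$. Hence it has an edge whose endpoints $\xi,\tilde\xi$ satisfy $k\wedge\tilde k\ne0$. Let $\sigma$ be the sum of these two modes. As in Lemma \ref{Le-edge}, $\sigma$ is not the sum of any other two elements of $F^*$. We apply \eqref{con} to $\sigma+\tau$ and to $\sigma+2\tau$. All the modes that occur lie in $\Pi$.

For $\sigma+\tau$, by (i) and (ii), only pairs with $\{n',n''\}=\{0,h\}$ contribute to the coefficient of $t$. This gives
\[
(k\wedge\tilde k)^2\,\psi_\xi\psi_{\tilde\xi}\,\big(U\cdot k+U\cdot\tilde k\big)=0 .
\]
For $\sigma+2\tau$, by (i)--(iii), only pairs with $n'=n''=h$ contribute to the coefficient of $t^2$. This gives
\[
(k\wedge\tilde k)^2\,\psi_\xi\psi_{\tilde\xi}\,(U\cdot k)(U\cdot\tilde k)=0 .
\]
Thus $U\cdot k=U\cdot\tilde k=0$, and so $U=0$. This contradiction proves \eqref{goal}.

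\subsection*{Step 6: back to the solution}
By \eqref{goal} there is a unit vector $b$, equal to $e_3$ or horizontal, with $b\cdot\xi=0$ on $\Sigma$. For every $s\in\R$ the solution $u(t,x+sb)$ has the same expansion as $u$. By Lemma \ref{Le-uniq} they coincide, so $b\cdot\nabla u=0$.

It remains to check that $u_3\equiv0$ when only (c) is assumed. Since $b\cdot\nabla u=0$, the field $w=u-(u\cdot b)b$ also solves \eqref{NS}. If $b=e_3$, then $w$ has the same expansion as $u$, so $w=u$ and $u_3=0$. If $b$ is horizontal, the coefficients of $w$ are horizontal and orthogonal to both $b$ and $\xi$. They therefore vanish unless $k=0$. By Lemma \ref{Le-uniq}, $w$ is invariant under all horizontal translations. Hence $u_3=w_3$ is constant in space, and it is zero because it is mean-free.

This completes the proof of Theorem \ref{Th-A}.

\subsection{Proof of Theorem \ref{Th-B}}
Let $X$ be the space of fields $(\varphi_1(x_3)\sin x_2,\varphi_2(x_3)\sin x_1,0)$, with $\varphi_i$ smooth and supported in the support of $\chi_i$. We have $\Delta X\subset X$, and $v\cdot\nabla w=0$ for all $v,w\in X$. The solution is smooth up to $t=0$. Differentiating \eqref{NS} in time, we find by induction that $\partial_t^ju(0,\cdot)=\Delta^ju_{\rm in}\in X$ and $\partial_t^j\nabla P(0,\cdot)=0$.

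On the other hand $\chi_1$ and $\chi_2$ are non-constant, so $u_{\rm in}$ is not invariant in any direction. If $u_3$ vanished on a time interval, Theorem \ref{Th-A} would make $u$ invariant in a fixed direction for all $t>0$. By continuity the same would hold at $t=0$. This proves Theorem \ref{Th-B}.

\section{One component determines the flow}\label{S3}

In this section we prove Theorem \ref{Th-C}. Here $\Gamma=\Z^3$, and all rates are positive integers. For $z\in\C$ and $s=\pm1$ we write $z_s=z$ if $s=1$ and $z_s=\bar z$ if $s=-1$. By \eqref{limits},
\[
c_{(se_1,1)}=A_s\,(0,p_s,1),\qquad c_{(se_2,1)}=B_s\,(q_s,0,1).
\]

\subsection*{Step 1: the constraint on the difference}
By analyticity $\tilde u_3=u_3$ for as long as $\tilde u$ is smooth. By Lemma \ref{Le-cont}, $\tilde u$ is global. Its mean $V$ is horizontal. Applying Lemma \ref{Le-exp} to $\tilde u(t,x+Vt)-V$, we see that $e^{iV_jt}e^t\hat u_3(t,e_j)$ converges for $j=1,2$. As $AB\ne0$, this forces $V=0$.

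Let $\tilde c_\sigma$ be the coefficients of $\tilde u$, and set $d_\sigma=\tilde c_\sigma-c_\sigma$ and $m_\sigma=\frac12(\tilde c_\sigma+c_\sigma)$. The $d_\sigma$ are horizontal. By \eqref{rec},
\begin{equation}\label{recd}
\dot d_\sigma+(|\xi|^2-\mu)d_\sigma=-i\,\PP_\xi\sum_{\sigma'+\sigma''=\sigma}\big((m_{\sigma'}\cdot\xi'')d_{\sigma''}+(d_{\sigma''}\cdot\xi')m_{\sigma'}\big).
\end{equation}
The third component of this equation reads
\begin{equation}\label{cond}
\sum_{\sigma'+\sigma''=\sigma}(d_{\sigma''}\cdot\xi')\big(|\xi|^2\,m_{\sigma'}\cdot e_3-2n\,m_{\sigma'}\cdot\xi''\big)=0 .
\end{equation}
Note that the terms with $\xi'=\pm e_3$ vanish.

Suppose that $\tilde u\ne u$. By Lemma \ref{Le-uniq} some $d_\sigma$ is non-zero. Let $\Lambda$ be the least rate for which this happens. By \eqref{recd}, $d(\xi):=d_{(\xi,\Lambda)}$ is constant and vanishes unless $|\xi|^2=\Lambda$.

\subsection*{Step 2: the case $\Lambda\ge2$}
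Here $m_\sigma=c_\sigma$ at rate $1$. In \eqref{cond} with $\mu=\Lambda+1$ only $\mu'=1$ and $\mu''=\Lambda$ occur. The term with $\xi''=(k,n)$ equals
\begin{equation}\label{terms}
\begin{aligned}
&s\,d_1(k,n)\,A_s\big(|\xi|^2-2n^2-2nk_2\,p_s\big)&&\text{if }\xi'=se_1,\\
&s\,d_2(k,n)\,B_s\big(|\xi|^2-2n^2-2nk_1\,q_s\big)&&\text{if }\xi'=se_2 .
\end{aligned}
\end{equation}
Only frequencies with the same $n$ are coupled. Fix $n\ge0$ such that $K=\{k:d(k,n)\ne0\}$ is non-empty. This set lies on the circle of radius $\rho=\sqrt{\Lambda-n^2}$ about the origin.

If $\rho=0$, then $n\ge2$. The choices $\xi=(1,0,n)$ and $\xi=(0,1,n)$ give $(1-n^2)Ad_1(0,n)=0$ and $(1-n^2)Bd_2(0,n)=0$. This is impossible.

So $\rho>0$, and $d(k,n)$ is a non-zero multiple of $k^\perp$ for $k\in K$. The term \eqref{terms} is then non-zero whenever $k\in K$ is not parallel to $\xi'$. For $n=0$ this is clear, and for $n\ne0$ it follows from $p,q\notin\R$.

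Given $k\in K$, choose $\theta\in\R^2$ close to $k$ with $|\theta_1|\ne|\theta_2|$. Then $k$ is the only maximizer of the dot product with $\theta$ on $K$. There is also a single maximizer $\xi'$ on $\{\pm e_1,\pm e_2\}$. The sum \eqref{cond} for $\xi=\xi'+(k,n)$ thus reduces to one term, and so $k$ is parallel to $\xi'$. Hence $K\subset\{(\pm\rho,0),(0,\pm\rho)\}$.

Now add $e_2$ to a point of $K$ on the first axis, or $e_1$ to a point of $K$ on the second axis. The corresponding term is non-zero, and the resulting frequency has no other representation unless $\rho=1$. Therefore $\rho=1$ and $n\ge1$.

Write $d(0,r,n)=x^{(r)}e_1$ and $d(s,0,n)=y^{(s)}e_2$ for $r,s=\pm1$. With $\lambda=\lambda_n\neq0$, equation \eqref{cond} for $\xi=(s,r,n)$ becomes
\[
s\,x^{(r)}A_s(1-\lambda r\,p_s)=-r\,y^{(s)}B_r(1-\lambda s\,q_r).
\]
None of the brackets vanishes, so all four unknowns are non-zero. Multiply the two equations with $r=s$, and then the two with $r=-s$. We obtain $MX=NY$ and $M\bar X=N\bar Y$, where
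\begin{gather*}
M=x^{(1)}x^{(-1)}|A|^2\ne0,\qquad N=y^{(1)}y^{(-1)}|B|^2\ne0,\\
X=1-\lambda^2|p|^2-2i\lambda\im p,\qquad Y=1-\lambda^2|q|^2-2i\lambda\im q .
\end{gather*}
It follows that $X\bar Y$ is real, which contradicts \eqref{N2}.

\subsection*{Step 3: the case $\Lambda=1$}
We use the resonant terms at rate $2$. The coefficients at rate $1$ are constant. By \eqref{rec}, those at rate $2$ have degree at most one and vanish unless $|\xi|^2=2$.

For $\xi=(s,s,0)$ and $\mu=2$, the sum in \eqref{rec} equals $sA_sB_s(p_sq_s,\,p_sq_s,\,p_s+q_s)$. Its horizontal part is parallel to $\xi$ and is removed by $\PP_\xi$. The same computation applies to $\tilde u$, which has the same third component. Hence
\begin{equation}\label{sec1}
[d_{((s,s,0),2)}]=0,\qquad [m_{((s,s,0),2)}]=-is\,A_sB_s(p_s+q_s)\,e_3 .
\end{equation}
For $\sigma=((2,1,0),3)$, equation \eqref{cond} is
\[
A\,d_{((1,1,0),2)}\cdot e_1+d_2(e_1)\,m_{((1,1,0),2)}\cdot e_3=0 .
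\]
The coefficient of $t$ gives $d_2(e_1)AB(p+q)=0$. By \eqref{N1} we have $p+q\ne0$, so $d(e_1)=0$. In the same way $\sigma=((1,2,0),3)$ gives $d(e_2)=0$.

Therefore $d(e_3)=(b_1,b_2,0)\ne0$, and $m_\sigma=c_\sigma$ for $\sigma=(\pm e_1,1)$ and $\sigma=(\pm e_2,1)$. From \eqref{recd} we get
\begin{equation}\label{sec2}
\begin{aligned}
[d_{((0,s,1),2)}]\cdot e_1&=-iB_s(b_1+sq_s\,b_2),\\
[d_{((s,0,1),2)}]\cdot e_2&=-iA_s(b_2+sp_s\,b_1).
\end{aligned}
\end{equation}
For $\sigma=((s,s,1),3)$, equation \eqref{cond} has three terms, with $\xi'=se_1$, $se_2$ and $(s,s,0)$:
\begin{multline*}
A_s(1-2sp_s)\,d_{((0,s,1),2)}\cdot e_1+B_s(1-2sq_s)\,d_{((s,0,1),2)}\cdot e_2\\
+(b_1+b_2)\,m_{((s,s,0),2)}\cdot e_3=0 .
\end{multline*}
We take the coefficient of $t$ and use \eqref{sec1}--\eqref{sec2}. With $g=1-2pq$, the cases $s=1$ and $s=-1$ give
\[
(g+q)b_1+(g+p)b_2=0,\qquad(\bar g-\bar q)b_1+(\bar g-\bar p)b_2=0 .
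\]
The determinant of this system is $2\re\big(\bar g(q-p)\big)+2i\im(p\bar q)$. It is non-zero by \eqref{N1}. So $b_1=b_2=0$, a contradiction. We conclude that $\tilde u=u$.

\subsection*{Step 4: genericity}
The map $\Phi:u_{\rm in}\mapsto(\alpha,A,\beta,B)$ is real-analytic from $\cR$ to $\C^4$, as in \cite{FS84}. Indeed, for small data the solution is given by a contraction in the norm $\sup_{t\ge0}e^t\|u(t,\cdot)\|_{H^1}$, and so depends analytically on the datum. The formula
\[
\lim_{t\to\infty}e^t\hat u(t,e_j)=\hat u_{\rm in}(e_j)-\int_0^\infty e^t\,\widehat{\PP(u\cdot\nabla u)}(t,e_j)\,dt
\]
then shows that $\Phi$ is analytic near $0$ and that $D\Phi(0)$ is onto. Elsewhere we use $\Phi(u_{\rm in})=e^T\Phi(u(T,\cdot))$ with $T$ large, and the analytic dependence of strong solutions on their data over $[0,T]$. The open set $\cR$ is connected, since every trajectory enters a small ball around $0$.

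After clearing denominators, non-degeneracy means that countably many non-trivial real polynomials on $\C^4$ do not vanish at $\Phi(u_{\rm in})$. Each of them, composed with $\Phi$, is an analytic function on $\cR$ that is not identically zero. Its zero set is therefore closed and nowhere dense. By Baire's theorem the non-degenerate data are dense. They form an open set because $\lambda_n\to\lambda_0=0$, so that $\{\lambda_n:n\geq0\}$ is compact.

This completes the proof of Theorem \ref{Th-C}.

\section{Rough data, stability and the whole space}\label{S4}

\subsection{Leray-Hopf solutions}
Our Leray-Hopf solutions satisfy the energy inequality from time $0$ and from almost every later time.

\begin{proposition}\label{Pr-rough}
Let $u$ be a Leray-Hopf solution on $\T$ with datum $u_{\rm in}\in L^2$. If $u\cdot e=0$ on $(0,T)\times\T$ for some $T>0$, then $u_{\rm in}$ is two-dimensional or a 2.75D shear flow.
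\end{proposition}

\begin{proof}
The solution is smooth near almost every time, in particular near some times $t_j\downarrow0$. Theorem \ref{Th-A} gives unit vectors $b_j$, equal to $e$ or orthogonal to $e$, with $b_j\cdot\nabla u(t_j,\cdot)=0$. Along a subsequence $b_j\to b$. Since $u(t_j,\cdot)\rightharpoonup u_{\rm in}$ in $L^2$, we get $u_{\rm in}\cdot e=0$ and $b\cdot\nabla u_{\rm in}=0$.
\end{proof}

\subsection{Stability}
One component can stay small on a small space-time set only near the two symmetric classes. The compactness argument is of the type used in \cite{KRZ}.

\begin{proposition}\label{Pr-stab}
Let $M,T,\varepsilon>0$, and let $\Omega\subset\T$ be open and non-empty. There is $\eta>0$ with the following property. If $u$ is a mean-free Leray-Hopf solution with
\[
\|u_{\rm in}\|_{H^1}\le M,\qquad\|u\cdot e\|_{L^2((0,T)\times\Omega)}\le\eta,
\]
then $u$ is smooth for all $t>0$. Moreover $u_{\rm in}$ is within $\varepsilon$ in $H^{\frac12}$ of a two-dimensional datum or of a 2.75D shear flow.
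\end{proposition}

\begin{proof}
Otherwise there are counterexamples $u^j$ with $\eta_j\to0$. Along a subsequence their data converge weakly in $H^1$, hence strongly in $H^{\frac12}$, to some $u_{\rm in}$. On an interval $[0,T_0]$ with $T_0=T_0(M)\le T$, the $u^j$ are strong solutions. They converge in $C([0,T_0];L^2)$ to the strong solution $u$ with datum $u_{\rm in}$, and by parabolic smoothing $u^j(T_0,\cdot)\to u(T_0,\cdot)$ in $H^1$.

We have $u\cdot e=0$ on $(0,T_0)\times\Omega$. By Theorem \ref{Th-A}, $u$ is global and $u_{\rm in}$ belongs to one of the two classes. The data with a global strong solution form an open subset of $H^1$. So $u^j$ satisfies both conclusions for large $j$, which is a contradiction.
\end{proof}

\subsection{The whole space}
For decaying solutions the symmetry always breaks, and for a simpler reason.

\begin{proposition}\label{Pr-whole}
Let $u$ be a Fujita-Kato solution on $\R^3$, with datum in $\dot H^{\frac12}$. If $u_3=0$ on a time interval, then $u=0$ on that interval.
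\end{proposition}

\begin{proof}
At positive times $u$ is smooth and tends to zero at infinity, and $P\in L^{\frac32}(\R^3)$. Since $\partial_3P=0$, we have $P=0$. On each horizontal plane $u=(\nabla_{\rm h}^\perp\psi,0)$, and $2\det\nabla_{\rm h}^2\psi=\Delta P=0$. By the theorem of Hartman and Nirenberg \cite{HN59}, a $C^2$ function on $\R^2$ with vanishing Hessian determinant has a cylindrical graph. So $u$ is constant along a family of parallel lines filling the plane, and it vanishes by the decay.
\end{proof}

\end{document}
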